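\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{thMR}{Malliavin--Rubel Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Cm}{\mathsf C}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sbh}{sbh}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the subharmonic Malliavin--Rubel theorem]
{A short proof of the subharmonic Malliavin--Rubel theorem
of Khabibullin and Salimova}
\author{Claude}
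\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a subharmonic function of finite type at order $1$, and let $\nu$
be a measure that is separated by angles from the imaginary axis and
logarithmically dominated by the Riesz measure of $M$. Khabibullin and Salimova
showed that some subharmonic function of finite type, with Riesz measure at
least $\nu$, equals $M$ on that axis. They also obtained a version with an
entire multiplier. Their argument combines balayage of genus $0$ and of
genus $1$ with results on entire minorants. We prove all parts of their
theorem from textbook potential theory. The required function is the sum of
$M$, a Green potential and a multiple of $|\Re z|$. It is subharmonic across
the axis because it touches $M$ there from above. The multiplier comes from
rounding a measure on four rays.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

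Our notation is close to that of \cite{KS}. Throughout, $z=x+iy$ with
$x,y\in\RR$, and the two components of $\CC\setminus i\RR$ are
\[
\CC_{\rh}:=\{z\colon x>0\},\qquad \CC_{\lh}:=\{z\colon x<0\}.
\]

\subsection{Previous results}
The subject starts with the following criterion.

\begin{thMR}[{\cite[Theorem 4.1]{MR}, see also \cite[Ch.~22]{RC}}]
For sequences $\mathsf Z=\{\mathsf z_k\}$ and $\mathsf W=\{\mathsf w_k\}$ in
$(0,+\infty)$ of finite upper density, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item each entire function $g\not\equiv0$ of exponential type that vanishes on
$\mathsf W$ admits an entire function $f\not\equiv0$ of exponential type that
vanishes on $\mathsf Z$ and satisfies $|f|\leq|g|$ on $i\RR$;
\item the difference
$\sum_{r<\mathsf z_k\leq R}1/\mathsf z_k-\sum_{r<\mathsf w_k\leq R}1/\mathsf w_k$
is bounded above for $0<r<R<+\infty$.
\end{enumerate}
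\end{thMR}

In 1991 Khabibullin \cite{Kh91} treated complex sequences, with both
$\mathsf Z$ and the zeros of $g$ separated by angles from $i\RR$. A further
version is deduced from his result in \cite{SK}. Khabibullin and Salimova
\cite{KS} replaced $\mathsf Z$ by a measure and $\ln|g|$ by an arbitrary
subharmonic function $M$ of finite type. This is the Main Theorem of
\S\,\ref{MT} below. Later Khabibullin \cite{Kh24} passed from the axis to a
vertical strip and relaxed the separation condition, again by means of
balayage.

The proof in \cite{KS} rests on a theory of balayage of genus $1$, for charges
and for differences of subharmonic functions, developed in earlier papers. It
needs growth and density estimates for the swept charge, and the preservation
of the Lindel\"of condition. A second balayage, onto $\RR\cup i\RR$, handles
the masses of $M$ near $i\RR$. Quoted approximation results then supply the
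entire multiplier.

\subsection{The simplification and its sources}
We give a proof that uses none of these results. It rests on two observations.

First, suppose that an upper semicontinuous function $U$ is subharmonic off
$i\RR$, equals $M$ on $i\RR$ and is at least $M$ near $i\RR$. Then $U$ is
subharmonic everywhere. Its Riesz measure on $i\RR$, which in \cite{KS} is
built from a swept charge, need not be computed at all.

Second, if $U-M$ is written as a Green potential, the masses of $M$ enter with
a plus sign. In the lower bound for $U-M$ the nearby ones can therefore be
dropped, however close to $i\RR$ they lie. This is why one formula serves for
every $M$.

The other ingredients are known devices, and we prove them in the form needed.
Lemma~\ref{balance} is a variant of \cite[Lemma 3.1]{MR} and
\cite[Proposition 6.1]{KS}. The kernel \eqref{K} is the usual modified Green
function of a half-plane. For $w>1$ and $z\in\CC_{\rh}$ it is minus the
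logarithm of the modulus of Fuchs's factor $\frac{z-w}{z+w}e^{2z/w}$; see
\cite{Fuchs}, \cite[Ch.~9]{Boas}. The term $c|x|$ corresponds to the multiple
of linear measure on $i\RR$ used in \cite{KS}, and the first observation above
is the argument behind the standard gluing theorem \cite[Theorem 2.4.5]{Rans}.
Rounding a distribution function is classical \cite[Ch.~10]{Hayman} and is
also done in \cite{KS}. The plan of minorizing means over shrinking circles
and then applying Jensen's formula is that of \cite{KB} and \cite{Kh20}; on a
line, Chebyshev's inequality replaces the covering argument of \cite{Kh20}.
The familiar factor $(\sinh z/z)^k$ appears in this setting in \cite{SK}.

The theorem itself is not new, and we do not treat the extensions in
\cite{Kh24}.

\section{The main result}

\subsection{Definitions and notation}
We write $D(r):=\{|z|<r\}$ and $t^+:=\max\{t,0\}$, and $\lambda_{\RR}$ is
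Lebesgue measure on $\RR$. The letter $C$ denotes constants that depend only
on the given measures, functions and parameters.

\subsubsection{Measures and charges}
A \emph{measure} is a positive Borel measure on $\CC$ that is finite on bounded
sets, and a \emph{charge} is a difference of two measures. Put
$\sigma^{\rad}(r):=\sigma(\{|w|\leq r\})$. A measure $\sigma$ has \emph{finite
upper density} if $\sigma^{\rad}(r)\leq Cr$ for $r\geq1$. Summing over dyadic
annuli, we then get
\begin{equation}\label{tail}
\int_{|w|>r}\frac{\dd\sigma(w)}{|w|^2}\leq\frac Cr,\qquad r\geq1 .
\end{equation}
A measure is \emph{separated by angles from} $i\RR$ if, for some
$\varepsilon\in(0,\pi/2)$, its support misses the pair of closed vertical
angles
\begin{equation}\label{angles}
\{w\in\CC\colon|\Re w|\leq|w|\sin\varepsilon\}.
\end{equation}
The vertex $0$ belongs to this set, so the support also misses a neighbourhood
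of $0$.

\subsubsection{Logarithmic characteristics}
For a charge $\eta$ and $1\leq r\leq R<+\infty$ let
\[
l^{\rh}_\eta(r,R):=\int_{r<|w|\leq R}\Bigl(\Re\frac1w\Bigr)^{+}\dd\eta(w),
\qquad
l^{\lh}_\eta(r,R):=\int_{r<|w|\leq R}\Bigl(-\Re\frac1w\Bigr)^{+}\dd\eta(w).
\]
For a measure $\mu$ let $l_\mu:=\max\{l_\mu^{\rh},l_\mu^{\lh}\}$. We say that
$\mu$ \emph{logarithmically dominates} a measure $\nu$ if
\begin{equation}\label{dom}
\sup_{1\leq r<R<+\infty}\bigl(l_\nu(r,R)-l_\mu(r,R)\bigr)<+\infty .
\end{equation}

\subsubsection{Functions}
The class $\sbh_*(\CC)$ consists of the subharmonic functions
$v\not\equiv-\infty$ on $\CC$, and $\Hol_*(\CC)$ of the entire functions
$f\not\equiv0$. The Riesz measure of $v$ is $\frac1{2\pi}\Delta v$. The
function $v$ has \emph{finite type} if $v(z)\leq C(1+|z|)$. Harmonicity on a
set means harmonicity in a neighbourhood of it. We write $\Cm_v(z,r)$ for the
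mean of $v$ over the circle with centre $z$ and radius $r$, and
$\Cm_v(r):=\Cm_v(0,r)$.

\subsection{Statement of the Main Theorem}\label{MT}
We take for granted the local Riesz decomposition, Weyl's lemma, the
Weierstrass theorem on entire functions with prescribed zeros, and the
following textbook facts \cite{Rans}, \cite{HK}.
\begin{enumerate}[(a)]
\item Two subharmonic functions that agree almost everywhere are equal.
\item The mean of $\ln|\cdot-w|$ over the circle with centre $z$ and radius
$\delta$ is $\ln\max\{|z-w|,\delta\}$. Hence each $v\in\sbh_*(\CC)$ with Riesz
measure $\sigma$ satisfies Jensen's formula
\begin{equation}\label{Jensen}
v(z)=\Cm_v(z,\delta)-\int\ln^+\frac{\delta}{|z-w|}\dd\sigma(w),
\qquad z\in\CC,\quad\delta>0,
\end{equation}
in which $\Cm_v(z,\delta)$ is always finite.
\item A function $v\in\sbh_*(\CC)$ has finite type if and only if
$\Cm_{v^+}(r)\leq Cr$ for $r\geq1$, since $v\leq3\Cm_{v^+}(2r)$ on $D(r)$. In
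that case $\Cm_{|v|}(r)\leq Cr$ for $r\geq1$, and the Riesz measure of $v$ has
finite upper density.
\end{enumerate}

\begin{maintheorem}[Khabibullin--Salimova \cite{KS}]
Suppose that measures $\nu$ and $\mu$ of finite upper density satisfy
\eqref{dom}, and that $\nu$ is separated by angles from $i\RR$. Let
$M\in\sbh_*(\CC)$ have finite type, with $\frac1{2\pi}\Delta M\geq\mu$.
\begin{enumerate}
\item[{\rm [sbh]}] There is $U\in\sbh_*(\CC)$ of finite type such that
$\frac1{2\pi}\Delta U\geq\nu$ and $U(iy)=M(iy)$ for every $y\in\RR$.
\item[{\rm [Hol]}] Given $P\geq0$ and $u\in\sbh_*(\CC)$ with Riesz measure
$\nu$, there are $h\in\Hol_*(\CC)$ and a Borel set $E\subset\RR$ such that
$u+\ln|h|$ has finite type and
\begin{gather}
u(iy)+\ln|h(iy)|\leq M(iy)\quad\text{for all }y\in\RR\setminus E,\label{hM}\\
\lambda_{\RR}\bigl(E\setminus[-r,r]\bigr)=O(r^{-P})
\quad\text{as }r\to+\infty.\label{E}
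\end{gather}
\end{enumerate}
One can take $E=\varnothing$ whenever $M$ is harmonic on a pair of angles
\eqref{angles}.
\end{maintheorem}

The functions $U$ and $h$ are constructed in \S\,\ref{constr}, and the proof
is concluded in \S\,\ref{final}.

\section{Logarithmic characteristics of a Riesz measure}

The first lemma is a part of Lindel\"of's classical theorem.

\begin{lemma}\label{Lind}
Let $\mu$ be the Riesz measure of a function $M\in\sbh_*(\CC)$ of finite type.
Then $|l_\mu^{\rh}(r,R)-l_\mu^{\lh}(r,R)|\leq C$ for $1\leq r<R<+\infty$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon\CC\to[0,1]$ equal to $1$ on $D(1)$ and to $0$ outside
$D(2)$. For $t\geq1$ and $w\neq0$ put $\psi_t(w):=\chi(w/t)\Re(1/w)$. Then
$\Delta\psi_t$ is $O(t^{-3})$ on the annulus $t\leq|w|\leq2t$ and vanishes at
all other $w\neq0$. By (c), the area integral of $|M|$ over this annulus is
$O(t^3)$. Since $\psi_R-\psi_r$ is a test function on $\CC$,
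\[
\int(\psi_R-\psi_r)\dd\mu=\frac1{2\pi}\iint M\,\Delta(\psi_R-\psi_r)=O(1).
\]
The left side differs from
$\int_{r<|w|\leq R}\Re(1/w)\dd\mu=l_\mu^{\rh}(r,R)-l_\mu^{\lh}(r,R)$ by at most
$\mu^{\rad}(2R)/R+\mu^{\rad}(2r)/r\leq C$.
\end{proof}

\begin{lemma}\label{balance}
Let $\mu$ be as in Lemma~\ref{Lind}, and let a measure $\nu$ satisfy
\eqref{dom}. There is a measure $\alpha$ on $\RR\setminus[-1,1]$ of finite
upper density such that the charge $\eta:=\mu-\nu-\alpha$ satisfies
\begin{equation}\label{bal}
|l_\eta^{\rh}(1,r)|+|l_\eta^{\lh}(1,r)|\leq C,\qquad r\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $L(r):=l^{\rh}_{\mu-\nu}(1,r)$ and $a(r):=\sup_{1\leq t\leq r}L(t)$. By
\eqref{dom} and Lemma~\ref{Lind}, $L(t)\leq L(r)+C$ for $t\leq r$, so
$0\leq a-L\leq C$. The function $a$ is increasing and right-continuous, with
$a(1)=0$. Define $\alpha$ on $(1,+\infty)$ by $\mathrm d\alpha(t):=t\dd a(t)$.
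Then $l_\eta^{\rh}(1,r)=L(r)-a(r)$ is bounded. Moreover,
\[
a(R)-a(r)\leq l_\mu^{\rh}(r,R)\leq\int_{(r,R]}\frac{\dd\mu^{\rad}(t)}t,
\qquad 1\leq r<R,
\]
so $\mathrm d\alpha\leq\mathrm d\mu^{\rad}$, and $\alpha$ has finite upper
density. Define $\alpha$ on $(-\infty,-1)$ in the same way, using $l^{\lh}$.
\end{proof}

\section{The Green function of the complement of the imaginary axis}

Put $G(z,w):=\ln\bigl|(z+\bar w)/(z-w)\bigr|\in(0,+\infty]$ if $z$ and $w$ both
lie in $\CC_{\rh}$ or both lie in $\CC_{\lh}$, and $G(z,w):=0$ otherwise. Since
$|z+\bar w|^2-|z-w|^2=4x\Re w$,
\begin{equation}\label{max}
\ln|z-w|+G(z,w)=\ln\max\{|z-w|,|z+\bar w|\},\qquad z\neq w .
\end{equation}
We shall use the modified kernel
\begin{equation}\label{K}
K(z,w):=\begin{cases}
G(z,w),&|w|\leq1,\\
G(z,w)-2\bigl(x\Re\frac1w\bigr)^+,&|w|>1,
\end{cases}
\end{equation}
and, for a measure $\sigma$, the truncated potential
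\[
G_\sigma(z):=\int_{|w|\leq1+2|z|}G(z,w)\dd\sigma(w)\geq0 .
\]

\begin{lemma}\label{Green}
Let $\sigma$ be a measure of finite upper density.
\begin{enumerate}[{\rm (i)}]
\item If $|w|>\max\{1,2|z|\}$, then $|K(z,w)|\leq4|x||z|/|w|^2$.
\item For $r\geq1$ we have $\Cm_{G_\sigma}(r)\leq Cr$.
\item If $\sigma$ is separated by angles from $i\RR$, then
$G_\sigma(z)\leq C|x|$ in some strip $|x|\leq d$, $d>0$, that misses
$\supp\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x\Re w\leq0$, then $K(z,w)=0$. Otherwise we may assume by symmetry
that $z,w\in\CC_{\rh}$. Then
\[
K(z,w)=\int_{-x}^{x}\Re\Bigl(\frac1{w-(t+iy)}-\frac1w\Bigr)\dd t,
\]
and the integrand is at most $2|z|/|w|^2$ in modulus.

(ii) For $|z|=r\geq1$ and $|w|\leq1+2r$, \eqref{max} gives
$G(z,w)\leq\ln(4r/|z-w|)$. By (b), the mean of the right side over $|z|=r$ is
at most $\ln4$. Hence $\Cm_{G_\sigma}(r)\leq\sigma^{\rad}(3r)\ln4$.

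(iii) Choose $d>0$ with $|\Re w|\geq2d(1+|w|)$ on $\supp\sigma$. For such $w$
and $|x|\leq d$ we have $|z-w|\geq d(1+|w|)$, and so
$1+|z|\leq(1+1/d)|z-w|$. Since $|z+\bar w|\leq|z-w|+2|x|$, it follows that
\[
G(z,w)\leq\frac{2|x|}{|z-w|}\leq\frac{C|x|}{1+|z|}.
\]
Now integrate over $|w|\leq1+2|z|$.
\end{proof}

\section{Two constructions}\label{constr}

\subsection{The subharmonic function}

\begin{propos}\label{prU}
Let $M\in\sbh_*(\CC)$ have finite type and Riesz measure $\mu$. Let $\nu$ be a
measure of finite upper density that is separated by angles from $i\RR$ and
satisfies \eqref{dom}. Then there is $U\in\sbh_*(\CC)$ of finite type such that
$U=M$ on $i\RR$ and
\begin{equation}\label{cross}
\frac1{2\pi}\Delta U=\nu+\sigma,
\quad\text{where $\sigma$ is a measure on $\RR\cup i\RR$.}
\end{equation}
If $\mu$ is also separated by angles from $i\RR$, then $U\leq M+C|x|$ in some
strip $|x|\leq d$, $d>0$, on which $M$ is harmonic.
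\end{propos}

\begin{proof}
Take $\alpha$ and $\eta=\mu-\nu-\alpha$ from Lemma~\ref{balance}. With a
constant $c>0$ to be chosen, put
\begin{equation}\label{U}
\boxed{\,U(z):=M(z)+\int K(z,w)\dd\eta(w)+c|x|.\,}
\end{equation}

\emph{Meaning of the formula.} Fix $R\geq1$. In $D(R)$ the function $M$ is the
sum of $\int_{|w|\leq2R}\ln|z-w|\dd\mu(w)$ and a harmonic function $H_R$. By
\eqref{max}, at the points of $D(R)$ where $M>-\infty$, formula \eqref{U} reads
\begin{equation}\label{Uloc}
\begin{split}
U(z)=H_R(z)&+\int_{|w|\leq2R}\ln\max\{|z-w|,|z+\bar w|\}\dd\mu(w)\\
&-\int_{|w|\leq2R}G(z,w)\dd(\nu+\alpha)(w)+S_R(z),
\end{split}
\end{equation}
where
\[
S_R(z):=\int_{|w|>2R}K(z,w)\dd\eta(w)
-2\int_{1<|w|\leq2R}\Bigl(x\Re\frac1w\Bigr)^+\dd\eta(w)+c|x| .
\]
By Lemma~\ref{Green}(i) and \eqref{tail}, $S_R$ is continuous in $D(R)$,
harmonic off $i\RR$ and zero on $i\RR$. The first integral in \eqref{Uloc} is
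subharmonic in $\CC$ and harmonic off $i\RR$, and on $i\RR\cap D(R)$ it equals
$M-H_R$. The second, taken with its minus sign, is upper semicontinuous by
Fatou's lemma. It is zero on $i\RR$, and it is subharmonic in
$D(R)\setminus i\RR$ with Riesz measure $\nu+\alpha$.

We use \eqref{Uloc} to define $U$ also where $M=-\infty$. The result does not
depend on $R$: on $i\RR$ it is $M$, and off $i\RR$ we apply (a). Thus $U$ is
upper semicontinuous in $\CC$, equals $M$ at every point of $i\RR$, and is
subharmonic off $i\RR$ with Riesz measure $\nu+\alpha$.

\emph{The basic estimate.} Split the integral in \eqref{U} at
$|w|=\rho:=1+2|z|$. The part over $|w|>\rho$ is $O(|x|)$ by
Lemma~\ref{Green}(i) and \eqref{tail}. In the other part, the linear term of
\eqref{K} contributes $-2|x|\,l_\eta^{\rh}(1,\rho)$ if $x\geq0$ and
$-2|x|\,l_\eta^{\lh}(1,\rho)$ if $x\leq0$. This is $O(|x|)$ by \eqref{bal}.
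Hence, wherever $M(z)>-\infty$,
\begin{equation}\label{key}
U(z)=M(z)+G_\mu(z)-G_{\nu+\alpha}(z)+c|x|+O(|x|),
\end{equation}
with an implied constant independent of $z$ and $c$.

\emph{Subharmonicity.} We have $G_\mu\geq0$, and Lemma~\ref{Green}(iii) applies
to $\nu+\alpha$. So by \eqref{key} we can fix $c$ so large that $U\geq M$ in a
strip $|x|\leq d$; where $M=-\infty$ this inequality is trivial. Then
\[
U(iy)=M(iy)\leq\Cm_M(iy,t)\leq\Cm_U(iy,t),\qquad y\in\RR,\quad0<t\leq d .
\]
Therefore $U$ is subharmonic in $\CC$. Its Riesz measure is $\nu+\alpha$ plus
a measure on $i\RR$, which gives \eqref{cross}.

\emph{Upper bounds.} By \eqref{key}, $U\leq M+G_\mu+C|x|$ wherever
$M>-\infty$, and hence almost everywhere on each circle. By
Lemma~\ref{Green}(ii), $\Cm_{U^+}(r)\leq Cr$ for $r\geq1$, so $U$ has finite
type by (c). The last assertion follows from the same inequality and
Lemma~\ref{Green}(iii) applied to $\mu$.
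\end{proof}

\subsection{The entire multiplier}

\begin{propos}\label{prh}
Let $U\in\sbh_*(\CC)$ have finite type and satisfy \eqref{cross}, and let
$u\in\sbh_*(\CC)$ have Riesz measure $\nu$. For any $q,A\geq0$ there is
$h\in\Hol_*(\CC)$ such that $u+\ln|h|$ has finite type and
\begin{equation}\label{hC}
u(iy)+\ln|h(iy)|\leq\Cm_U\bigl(iy,(2+|y|)^{-q}\bigr)-A
\quad\text{for all }y\in\RR .
\end{equation}
\end{propos}

\begin{proof}
\emph{Rounding.} We first find an integer-valued measure $n$, a constant $N$,
and a function $Q$ that is locally a difference of subharmonic functions, such
that
\begin{equation}\label{Q}
\frac1{2\pi}\Delta Q=n-\sigma,\qquad
\Cm_Q(z,\delta)\leq N\ln\frac{2+|z|}\delta
\quad(z\in\CC,\ 0<\delta\leq1).
\end{equation}
This problem is additive in $\sigma$ and invariant under rotations. For the
part of $\sigma$ in $|w|\leq1$ take $n:=0$ and
$Q(z):=-\int_{|w|\leq1}\ln|z-w|\dd\sigma(w)$, and use (b). The rest of $\sigma$
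lies on four rays, so it suffices to treat a measure $\sigma$ on $(1,+\infty)$.

Let $n((1,t])$ be the integer part of $\sigma((1,t])$, and let $s(t)\in[0,1)$
be its fractional part. For Lipschitz $\varphi$ on $[T,T']\subset[1,+\infty)$,
integration by parts gives
\begin{equation}\label{parts}
\int_{(T,T']}\varphi\dd(n-\sigma)
=s(T)\varphi(T)-s(T')\varphi(T')+\int_T^{T'}s(t)\varphi'(t)\dd t .
\end{equation}
Put
\[
Q(z):=\lim_{T\to+\infty}\int_{(1,T]}\ln\Bigl|1-\frac zt\Bigr|\dd(n-\sigma)(t).
\]
For $t\geq2|z|$ the integrand is at most $2|z|/t$ in modulus, and its
$t$-derivative is at most $2|z|/t^2$ in modulus. So by \eqref{parts}, on any
fixed disc the integrals over $(T,T']$, which are harmonic for large $T$, tend
to zero uniformly as $T\to+\infty$. Thus $Q$ is locally a difference of
subharmonic functions, and $\frac1{2\pi}\Delta Q=n-\sigma$. By (b),
\eqref{parts} and $s(1)=0$,
\[
\Cm_Q(z,\delta)=\int_1^{\infty}s(t)\varphi'(t)\dd t
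\leq\int_1^{\infty}|\varphi'(t)|\dd t,
\qquad\varphi(t):=\ln\max\{|z-t|,\delta\}-\ln t .
\]
Let $T:=2+2|z|$. On $[T,+\infty)$ we have $\varphi(t)=\ln|1-z/t|$, so the
variation of $\varphi$ there is at most $1$. On $[1,T]$ the first term of
$\varphi$ has at most two intervals of monotonicity and takes values in
$[\ln\delta,\ln2T]$. Hence
\[
\int_1^\infty|\varphi'(t)|\dd t\leq1+\ln T+2\ln\frac{2T}\delta
\leq8\ln\frac{2+|z|}\delta ,
\]
and \eqref{Q} is proved.

\emph{The multiplier.} Let $f$ be an entire function whose zeros have counting
measure $n$. By \eqref{cross} and \eqref{Q}, $U+Q-u-\ln|f|$ has zero Laplacian,
so it agrees almost everywhere with $\Re F$ for some entire $F$. Replacing $f$
by $fe^F$, we get $u+\ln|f|=U+Q$ almost everywhere. By (a), the two sides have
the same mean over every circle. The submean inequality and \eqref{Q} now give
\begin{equation}\label{f}
u(z)+\ln|f(z)|\leq\Cm_U(z,\delta)+N\ln\frac{2+|z|}\delta,
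\qquad z\in\CC,\quad0<\delta\leq1 .
\end{equation}
Choose an integer $k\geq N(q+1)$ and put
\[
h(z):=e^{-A}f(z)\Bigl(\frac{\sinh z}{3z}\Bigr)^{k}.
\]
By \eqref{f} with $\delta=1$, the function $u+\ln|f|$ has finite type, and
hence so does $u+\ln|h|$. Since $|(\sin y)/(3y)|\leq1/(2+|y|)$, inequality
\eqref{f} with $z=iy$ and $\delta=(2+|y|)^{-q}$ gives \eqref{hC}.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

Enlarging $\mu$ preserves \eqref{dom}, so we may take
$\mu=\frac1{2\pi}\Delta M$. The function $U$ of Proposition~\ref{prU} then
proves [sbh]. For [Hol] we apply Proposition~\ref{prh} to this $U$, and only
$q$ and $A$ remain to be chosen.

\subsection{The case of $M$ harmonic on a pair of vertical angles}
Here $\mu$ is separated by angles from $i\RR$. Take $C$ and $d$ from the last
assertion of Proposition~\ref{prU}. For $y\in\RR$ and $0<\delta\leq d$,
\[
\Cm_U(iy,\delta)\leq\Cm_M(iy,\delta)+Cd=M(iy)+Cd .
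\]
Choose $A:=Cd$ and $q$ with $2^{-q}\leq d$. Then \eqref{hC} gives \eqref{hM}
with $E=\varnothing$.

\subsection{The case of arbitrary $M$}
Choose $A:=1$ and $q:=P+2$. Let $\tau$ be the Riesz measure of $U$, which has
finite upper density by (c), and put
\[
J(y):=\int\ln^+\frac{(2+|y|)^{-q}}{|iy-w|}\dd\tau(w),\qquad
E:=\{y\in\RR\colon J(y)>1\}.
\]
The set $E$ is Borel. For $y\notin E$, Jensen's formula \eqref{Jensen} shows
that the right side of \eqref{hC} equals $U(iy)+J(y)-1\leq M(iy)$. This proves
\eqref{hM}.

For every $w\in\CC$ and $\delta>0$,
\[
\int_{\RR}\ln^+\frac\delta{|iy-w|}\dd y
\leq\int_{\RR}\ln^+\frac\delta{|t|}\dd t=2\delta .
\]
So for $r\geq1$, Chebyshev's inequality and Fubini's theorem give
\[
\lambda_{\RR}\bigl(E\cap\{r<|y|\leq2r\}\bigr)\leq\int_{r<|y|\leq2r}J(y)\dd y
\leq2r^{-q}\,\tau^{\rad}(2r+1)\leq Cr^{-P-1}.
\]
Adding these bounds for $r,2r,4r,\dots$, we obtain \eqref{E}. \qed

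\end{document}
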